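\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}

\begin{document}

\title{\bf On the planar isoperimetric problem with Riesz repulsion.
  A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the sum of the perimeter and the Riesz energy of
  exponent $\alpha \in (0,2)$ on planar sets of given mass. Kn\"upfer
  and Muratov showed that disks are the only minimizers at small mass,
  and that at large mass the infimum grows linearly and is not
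  attained. For small $\alpha$ they showed that a single explicit mass
  separates minimality of disks from non-existence. We give a short
  proof of all these results. The main step bounds the gain in Riesz
  energy of any connected set by its isoperimetric deficit, using
  Hurwitz's Fourier series and Taylor's formula. The proof needs no
  compactness argument, regularity theory or Euler--Lagrange equation.
\end{abstract}

\section{Introduction}

Among planar sets of given area, the disk has the least perimeter. It
also has the greatest self-repulsion, so the two terms of the energy
\begin{align} \label{E}
  E(\Omega) := P(\Omega) + V(\Omega), \qquad
  V(\Omega) := \int_\Omega \int_\Omega \frac{dx \, dy}{|x-y|^\alpha},
\end{align}
work against each other. Here $P$ is the De Giorgi perimeter,
$\alpha \in (0,2)$, and $E$ is minimized over sets
$\Omega \subset \R^2$ of prescribed mass $|\Omega| = m$. This is the
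planar form of Gamow's liquid drop model; see \cite{CMT} for the
physical background.

The basic theorems on \eqref{E} are due to Kn\"upfer and Muratov
\cite{KM1}. To identify the minimizers at small mass, they first prove
existence and then apply the regularity theory for quasi-minimizers of
the perimeter. The Euler--Lagrange equation gives convexity, and
Fuglede's stability estimate \cite{Fug} is combined with an expansion
of the potential of a disk. For $\alpha \geq 1$ this potential is not
Lipschitz, and further cancellations have to be found. The proofs in
higher dimensions \cite{KM2,BC,FFMMM,CFP} also use regularity theory
to reach nearly spherical sets. For the Newtonian kernel, Julin
\cite{Jul} relies instead on a strong form of the quantitative
isoperimetric inequality. More general kernels in the plane are
treated in \cite{NP}. For non-existence, a short slicing argument was
found by Frank, Killip and Nam \cite{FKN} and extended by Frank and
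Nam \cite{FN}.

The exact threshold was determined in \cite{KM1} for small $\alpha$,
and Muratov and Zaleski \cite{MZ} showed that $\alpha \leq 0.034$
suffices. Recently Chodosh and Gianocca \cite{CG} found the threshold
for the Coulomb problem in $\R^3$, and Luo and Wei \cite{LW} found it
for \eqref{E} with $\alpha = 1$.

In this paper we reprove the theorems of \cite{KM1} in their full
generality. The main step is the inequality
\begin{align} \label{key}
  V(\Omega^*) - V(\Omega) \leq \frac{C_0 \, \alpha}{(2-\alpha)^2} \,
  P(\Omega)^{3-\alpha} \big( P(\Omega) - P(\Omega^*) \big),
\end{align}
where $\Omega$ is any connected set, $\Omega^*$ is a disk of the same
mass, and $C_0$ is universal. It requires neither smoothness nor
closeness to a disk, so every competitor can be compared with the disk
directly. Its coefficient is small when the perimeter is small, and
also when $\alpha$ is small. One argument therefore covers both
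regimes.

The idea is to write $V$ as a double integral over the boundary curve,
parametrized by arclength. The integrand depends on one chord and two
unit tangents, and we expand it about the corresponding chord and
tangents of a circle. By Parseval's identity, the isoperimetric deficit
controls the averages of both the linear term and the remainder.

Several ingredients are borrowed. The Fourier argument is that of
Hurwitz \cite{Hur}, and Fourier comparisons of the chords of a curve
with those of a circle appear in \cite{Luk,ACFGH}. The boundary formula
for $V$ is known, see \cite[Lemma 4.1]{OS}. Subtracting a constant from
the kernel to gain a factor $\alpha$ is taken from \cite{KM1}. The
closest result to \eqref{key} that we know is
\cite[Proposition 2.1]{LW}. It gives a bound of this type, with a good
explicit constant, for $\alpha = 1$ and $C^1$ Jordan domains, by
conformal mapping and decompositions of Hardy and Bergman spaces. Our
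treatment of large masses only shortens the arguments of
\cite{KM1,FKN,FN}. We do not track $C_0$, so we do not recover the
explicit range of \cite{MZ} or the sharp result of \cite{LW}. To our
knowledge, the exact threshold for general $\alpha$ is still open.

Sec.~\ref{s:state} contains the statements, and Sec.~\ref{s:prelim}
the background and the computations for disks and ellipses. We prove
\eqref{key} and treat small masses in Sec.~\ref{s:small}. Large masses
are the subject of Secs.~\ref{s:scale} and~\ref{s:large}, and small
$\alpha$ of Sec.~\ref{s:alpha}.

\section{Statement of results}
\label{s:state}

We consider sets of finite mass and finite perimeter, identified up to
null sets, and we always assume $\alpha \in (0,2)$. We write $B_r$ for
the disk of radius $r$ about the origin, and center $\Omega^*$ at the
origin as well. Let $I(m) := \inf_{|\Omega| = m} E(\Omega)$, and let
$b(m)$ be the energy of a disk of mass $m$. By scaling,
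\begin{align} \label{b}
  b(m) = 2 \sqrt{\pi m} \, \big( 1 + \tau(m) \big), \qquad
  \tau(m) := \frac{V(B_1)}{2\pi}
  \Big( \frac{m}{\pi} \Big)^{\frac{3-\alpha}{2}},
\end{align}
so $\tau(m)$ is the ratio $V/P$ for that disk. Define two critical
masses by
\begin{align} \label{mc}
  \tau(m_{c1}) = \frac{\sqrt2 - 1}{1 - 2^{(\alpha-2)/2}}, \qquad
  \tau(m_{c2}) = \frac{3}{\alpha(2-\alpha)}.
\end{align}
By the value of $V(B_1)$ in \eqref{VB} below, these are the constants
of the same names in \cite{KM1}.

The following five theorems contain Theorems 2.2--2.7 of \cite{KM1}.
The first combines the existence and uniqueness statements.

\begin{theorem}[Disks at small mass] \label{t:disk}
  There is $m_0 = m_0(\alpha) > 0$ such that for $m \leq m_0$ the
  infimum $I(m)$ is attained by the disks of mass $m$ and by no other
  set.
\end{theorem}

\noindent As the mass grows, the disk loses first to a pair of disks
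and then to nearby ellipses.

\begin{theorem}[Instability of large disks] \label{t:inst}
  We have $m_{c1} < m_{c2}$, and:
  \begin{enumerate}
  \item[(i)] If $m > m_{c1}$, then $I(m) < b(m)$.
  \item[(ii)] If $m > m_{c2}$, then every ellipse of mass $m$ and
    sufficiently small positive eccentricity has energy below $b(m)$.
  \end{enumerate}
\end{theorem}

\noindent The next two theorems describe large masses.

\begin{theorem}[Non-existence] \label{t:non}
  There is $m_2 = m_2(\alpha)$ such that $I(m)$ is not attained for
  $m > m_2$. For $\alpha \leq 1$ one may take $m_2 = 2\pi$.
\end{theorem}

\begin{theorem}[Linear growth and equipartition] \label{t:lin}
  Whenever $m \geq \mu > 0$, we have
  \begin{align} \label{lin}
    m \leq I(m) \leq \frac{2 b(\mu)}{\mu} \, m.
  \end{align}
  If $|\Omega| = m$ and $E(\Omega) \leq K m$, then
  \begin{align} \label{equi}
    K^{-\frac{1}{2-\alpha}} \, m \leq P(\Omega) \leq K m, \qquad
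    K^{\alpha-2} \, m \leq V(\Omega) \leq K m.
  \end{align}
\end{theorem}

\noindent The choice $\mu = m_0$ gives the statement in \cite{KM1}. For
slowly decaying kernels there is no gap between
Theorems~\ref{t:disk} and~\ref{t:non}.

\begin{theorem}[Exact threshold for small $\alpha$] \label{t:alpha}
  There is a universal $\alpha_0 > 0$ with the following property for
  every $\alpha \leq \alpha_0$:
  \begin{enumerate}
  \item[(i)] If $m \leq m_{c1}$, then $I(m)$ is attained by the disks
    of mass $m$ and by no other set.
  \item[(ii)] If $m > m_{c1}$, then $I(m)$ is not attained.
  \end{enumerate}
\end{theorem}

\noindent Theorems~\ref{t:disk} and~\ref{t:alpha} both come from one
criterion.

\begin{proposition} \label{p:crit}
  There is a universal $C_0 > 0$ such that assertions (i) and (ii) of
  Theorem~\ref{t:alpha} hold for every pair $(\alpha, m)$ with
  \begin{align} \label{crit}
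    C_0 \, \Lambda \, b(m)^{3-\alpha} < 1, \qquad \text{where} \quad
    \Lambda := \frac{\alpha}{(2-\alpha)^2}.
  \end{align}
\end{proposition}

\section{Preliminaries}
\label{s:prelim}

We use Green's formula for rectifiable Jordan curves and four standard
facts about sets of finite perimeter. For (a)--(c) see \cite{Mag}, and
for (d) see \cite[Theorems 1 and 7, Corollary 1]{ACMM}.
\begin{itemize}
\item[(a)] $P(\Omega) \geq P(\Omega^*)$, with equality only for disks.
\item[(b)] $|\Omega \, \Delta \, (\Omega + z)| \leq |z| P(\Omega)$ for
  all $z \in \R^2$.
\item[(c)] For every unit vector $\nu$ and almost every $t \in \R$, the
  sets $\Omega^\pm := \Omega \cap \{ \pm (x \cdot \nu - t) > 0 \}$
  satisfy
  $P(\Omega^+) + P(\Omega^-) = P(\Omega) + 2 \HH^1(\Omega \cap \{ x
  \cdot \nu = t \})$.
\item[(d)] $\Omega$ is the disjoint union of its finitely or countably
  many indecomposable components $\Omega_j$. They have positive mass,
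  and $P(\Omega) = \sum_j P(\Omega_j)$. Each $\Omega_j$ lies inside a
  rectifiable Jordan curve, its outer boundary, of length at most
  $P(\Omega_j)$.
\end{itemize}
We call a set \emph{connected} if it is indecomposable, that is, if it
has a single component. By (d), a connected set satisfies
$\diam \Omega \leq P(\Omega)/2$.

\begin{lemma} \label{l:split}
  \begin{enumerate}
  \item[(i)] If finitely or countably many sets $A_j$ have uniformly
    bounded diameters and total mass $m$, then
    $I(m) \leq \sum_j E(A_j)$.
  \item[(ii)] The components of any set satisfy
    $E(\Omega) \geq \sum_j E(\Omega_j)$, with strict inequality unless
    $\Omega$ is connected.
  \end{enumerate}
  In particular, every minimizer is connected.
\end{lemma}

\begin{proof}
  Translate the $A_j$ so that their mutual distances exceed $R$. Their
  union has mass $m$ and energy at most
  $\sum_j E(A_j) + m^2 R^{-\alpha}$. Letting $R \to \infty$ gives (i).
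  Part (ii) follows from (d) and the positivity of the kernel. For the
  last assertion, combine (ii) with (i) for $A_j = \Omega_j$.
\end{proof}

Next we move the non-local term to the boundary.

\begin{lemma} \label{l:bdry}
  Let $D$ be the interior of a rectifiable Jordan curve with arclength
  parametrization $\gamma$, and let $0 < q \leq 2$. Then
  \begin{align} \label{bdry}
    \int_D \int_D |x-y|^{q-2} \, dx \, dy = -\frac{1}{q^2} \iint
    |\gamma(t) - \gamma(s)|^q \, \gamma'(t) \cdot \gamma'(s) \, ds \, dt.
  \end{align}
\end{lemma}

\begin{proof}
  For smooth $f$, Green's formula in each variable gives
  \[
    \int_D \int_D (\Delta f)(x-y) \, dx \, dy
    = -\iint f(\gamma(t) - \gamma(s)) \, \gamma'(t) \cdot \gamma'(s)
    \, ds \, dt.
  \]
  The function $f(x) = |x|^q / q^2$ is continuous, and its
  distributional Laplacian $|x|^{q-2}$ is locally integrable. So we may
  apply the identity to mollifications of $f$ and pass to the limit.
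\end{proof}

Take $D = B_1$ and $q = 2 - \alpha$, and recall the beta integral
\[
  J_p := \int_0^{2\pi} |e^{ih} - 1|^p \, dh
  = \frac{2\pi \, \Gamma(1+p)}{\Gamma(1+p/2)^2}.
\]
Since $\cos h = 1 - \frac12 |e^{ih} - 1|^2$, formula \eqref{bdry} gives
\begin{align} \label{VB}
  V(B_1) = \frac{2\pi}{q^2} \Big( \frac12 J_{q+2} - J_q \Big)
  = \frac{2\pi^2 \, \Gamma(2-\alpha)}
  {\Gamma(2 - \frac\alpha2) \, \Gamma(3 - \frac\alpha2)}.
\end{align}

We now determine when it pays to merge two disks. The inequality is
known \cite{KM1,FN}; we prove it by comparing two power series.

\begin{lemma} \label{l:merge}
  If $m \leq m_{c1}$, then $b(m) \leq \sum_j b(m_j)$ for every finite
  or countable family of positive masses with $\sum_j m_j = m$. If
  $m > m_{c1}$, then $2 b(m/2) < b(m)$.
\end{lemma}

\begin{proof}
  Put $\beta := 2 - \alpha/2 \in (1,2)$. For $p \in \{ \frac12, \beta \}$
  and $t \in [0,1]$, let
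  \[
    G_p(t) := \frac{t^p + (1-t)^p - 1}{2^{1-p} - 1} \geq 0.
  \]
  By \eqref{b} and \eqref{mc},
  \[
    b(tm) + b((1-t)m) - b(m) = 2 (\sqrt2 - 1) \sqrt{\pi m} \,
    \Big( G_{1/2}(t) - \frac{\tau(m)}{\tau(m_{c1})} \, G_\beta(t) \Big).
  \]
  As $G_p(\frac12) = 1$, the second assertion follows. By induction and
  the continuity of $b$, the first follows once we know that
  $G_{1/2} \geq G_\beta$.

  With $y = 2t - 1$, the binomial series gives
  \[
    G_p(t) = 1 - \sum_{n \geq 1} a_n(p) \, y^{2n}, \qquad
    a_n(p) := \frac{1}{2^{p-1} - 1} \binom{p}{2n} > 0,
  \]
  and $\sum_n a_n(p) = 1$ because $G_p(1) = 0$. The quotient
  \[
    \frac{a_{n+1}(p)}{a_n(p)} = \frac{(2n-p)(2n+1-p)}{(2n+1)(2n+2)}
  \]
  is smaller for $p = \beta$ than for $p = \frac12$, so
  $a_n(\beta)/a_n(\frac12)$ decreases in $n$. Hence the numbers
  $d_n := a_n(\beta) - a_n(\frac12)$, whose sum is zero, are
  non-negative up to some index $N$ and negative after it. Therefore
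  \[
    G_{1/2}(t) - G_\beta(t) = \sum_{n \geq 1} d_n \,
    (y^{2n} - y^{2N}) \geq 0. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inst}]
  If $m > m_{c1}$, then $I(m) \leq 2b(m/2) < b(m)$ by
  Lemmas~\ref{l:split} and~\ref{l:merge}. For (ii), let $B$ be the
  centered disk of mass $m$ and let
  $T_t := \operatorname{diag}(e^t, e^{-t})$. The mean of $|T_t \nu|^p$
  over unit vectors $\nu$ is
  \[
    M_p(t) = \frac{1}{2\pi} \int_0^{2\pi}
    (\cosh 2t + \sinh 2t \, \cos 2s)^{p/2} \, ds
    = 1 + \frac{p(p+2)}{4} \, t^2 + O(|t|^3).
  \]
  Since $\det T_t = 1$ and $B$ is rotation invariant, we have
  $P(T_t B) = M_1(t) P(B)$ and $V(T_t B) = M_{-\alpha}(t) V(B)$. Thus
  \[
    E(T_t B) - E(B) = \frac{P(B)}{4}
    \big( 3 - \alpha(2-\alpha) \tau(m) \big) \, t^2 + O(|t|^3),
  \]
  which proves (ii). Finally, $2^{(2-\alpha)/2} > 1 + (2-\alpha)/3$ and
  $\sqrt2 - 1 < \frac12$ give
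  $\tau(m_{c1}) < \frac{5-\alpha}{2(2-\alpha)}$. This is less than
  $\tau(m_{c2})$ because $\alpha(5-\alpha) < 6$.
\end{proof}

\section{Existence and shape of minimizers for small masses}
\label{s:small}

In this section $C$ denotes universal constants, in particular
independent of $\alpha$. Subtracting a constant from the kernel does
not affect comparisons at equal mass, so we work with
\[
  W(\Omega) := V(\Omega) - |\Omega|^2
  = \int_\Omega \int_\Omega \big( |x-y|^{-\alpha} - 1 \big) \, dx \, dy.
\]
Let $q := 2 - \alpha$. For a Jordan domain $D$, Lemma~\ref{l:bdry} with
the exponents $q$ and $2$ gives
\begin{align} \label{W}
  W(D) = \iint \phi(|\gamma(t) - \gamma(s)|) \,
  \gamma'(t) \cdot \gamma'(s) \, ds \, dt, \qquad
  \phi(r) := \frac{r^2}{4} - \frac{r^q}{q^2}.
\end{align}
With $\Lambda = \alpha / q^2$ as in \eqref{crit}, we have
\begin{align} \label{ker}
  \sup_{0 < r \leq \pi}
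  \big( |\phi(r)| + r |\phi'(r)| + r^2 |\phi''(r)| \big) \leq C \Lambda,
  \qquad
  \int_{B_\pi} \big| |x|^{-\alpha} - 1 \big| \, dx \leq C \Lambda.
\end{align}
Indeed, for $\alpha \geq 1$ both left-hand sides are clearly at most
$C/q^2$. For $\alpha \leq 1$, note that $\phi$, $r\phi'$ and
$r^2 \phi''$ vanish at $q = 2$ and have $q$-derivatives bounded for
$1 \leq q \leq 2$ and $0 < r \leq \pi$. In the same range,
$|r^{-\alpha} - 1| \leq \alpha |\ln r| \max\{1, r^{-1}\}$.

The following lemma is the core of the paper.

\begin{lemma} \label{l:curve}
  If $D$ is the interior of a Jordan curve of length $2\pi$, then
  \[
    |W(D) - W(B_1)| \leq C \Lambda \, (\pi - |D|).
  \]
\end{lemma}

\begin{proof}
  Identify $\R^2$ with $\CC$ and write $\langle \cdot \rangle$ for the
  mean over $s \in [0, 2\pi]$. Let
  $\gamma(s) = \sum_{n \in \mathbb Z} c_n e^{ins}$ parametrize
  $\partial D$ counterclockwise by arclength. After a rotation,
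  $c_1 \geq 0$. By Parseval's identity,
  \[
    1 = \langle |\gamma'|^2 \rangle = \sum n^2 |c_n|^2, \qquad
    |D| = \pi \operatorname{Im} \langle \bar\gamma \gamma' \rangle
    = \pi \sum n |c_n|^2.
  \]
  Since $n \leq n^2/2$ for every integer $n \neq 1$, we get
  $|D|/\pi \leq c_1^2 + \frac12 (1 - c_1^2)$. Hence
  \begin{align} \label{hur}
    0 \leq 1 - c_1 \leq 1 - c_1^2 \leq \frac{2}{\pi} \, (\pi - |D|).
  \end{align}

  Fix $h \in (0, 2\pi)$. Divide the chords and tangents of $\gamma$ by
  those of the unit circle:
  \begin{align*}
    Z(s) &:= \frac{\gamma(s+h) - \gamma(s)}{e^{i(s+h)} - e^{is}}
    = \sum \frac{e^{inh} - 1}{e^{ih} - 1} \, c_n e^{i(n-1)s}, \\
    U(s) &:= \frac{\gamma'(s)}{i e^{is}} = \sum n c_n e^{i(n-1)s}.
  \end{align*}
  Both functions have mean $c_1$. As
  $|e^{inh} - 1| \leq |n| \, |e^{ih} - 1|$, both
  $\langle |Z-1|^2 \rangle$ and $\langle |U-1|^2 \rangle$ are at most
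  \[
    (1 - c_1)^2 + \sum_{n \neq 1} n^2 |c_n|^2 = 2 (1 - c_1).
  \]
  Setting $X(s) := (Z(s), U(s+h), U(s)) \in \CC^3$ and
  $\one := (1,1,1)$, we thus have
  \begin{align} \label{mom}
    |\langle X - \one \rangle| = \sqrt3 \, (1 - c_1), \qquad
    \langle |X - \one|^2 \rangle \leq 6 (1 - c_1).
  \end{align}

  Now define
  \[
    F(z, u, w) := \phi\big( |e^{ih} - 1| \, |z| \big)
    \operatorname{Re} \big( e^{ih} u \bar w \big),
  \]
  viewed as a function of six real variables. At $t = s + h$, the
  integrand in \eqref{W} equals $F(X(s))$ for $D$ and $F(\one)$ for
  $B_1$. On the closed ball of radius $\frac12$ about $\one$ we have
  $\frac12 \leq |z| \leq \frac32$, and the argument of $\phi$ lies in
  $(0,3]$. By \eqref{ker}, the function $F$ and its first and second
  derivatives are therefore bounded there by $C\Lambda$, uniformly in
  $h$. Also $|F(X(s))| \leq C\Lambda$ for almost every $s$, because
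  $|\gamma'| = 1$ and no chord of $\gamma$ is longer than $\pi$. It
  follows that, for almost every $s$,
  \begin{align} \label{tay}
    \big| F(X) - F(\one) - \nabla F(\one) \cdot (X - \one) \big|
    \leq C \Lambda \, |X - \one|^2.
  \end{align}
  Indeed, if $|X - \one| \leq \frac12$, this is Taylor's formula.
  Otherwise the left-hand side is at most
  $C\Lambda (1 + |X - \one|) \leq 6 C \Lambda |X - \one|^2$.

  Averaging \eqref{tay} over $s$ and using \eqref{mom}, we find
  \[
    |\langle F(X) \rangle - F(\one)| \leq C \Lambda \, (1 - c_1).
  \]
  Integrate over $h$ and apply \eqref{hur}.
\end{proof}

Holes and the mass constraint cost no more than the deficit.

\begin{lemma} \label{l:key}
  There is a universal $C_0$ such that \eqref{key} holds for every
  connected set $\Omega$.
\end{lemma}

\begin{proof}
  By (d), $\Omega$ lies in the interior $D$ of a Jordan curve of length
  $L \leq P(\Omega)$. Suppose first that $L = 2\pi$. Then
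  $|\Omega| \leq |D| \leq \pi$, so $\Omega^* = B_\rho$ with
  $\rho \leq 1$. Each of the numbers $|D \setminus \Omega|$,
  $\pi - |D|$ and $|B_1 \setminus \Omega^*|$ is at most
  \[
    \delta := \pi (1 - \rho^2) \leq 2\pi (1 - \rho)
    \leq P(\Omega) - P(\Omega^*).
  \]
  If $A \subset A'$ and $\diam A' \leq \pi$, the second bound in
  \eqref{ker} gives $|W(A') - W(A)| \leq C \Lambda |A' \setminus A|$.
  We apply this to $\Omega^* \subset B_1$ and to $\Omega \subset D$.
  Together with Lemma~\ref{l:curve}, it yields
  \[
    V(\Omega^*) - V(\Omega)
    = \big( W(\Omega^*) - W(B_1) \big) + \big( W(B_1) - W(D) \big)
    + \big( W(D) - W(\Omega) \big) \leq C_0 \Lambda \delta.
  \]
  For general $L$, scaling gives
  \[
    V(\Omega^*) - V(\Omega) \leq C_0 \Lambda
    \Big( \frac{L}{2\pi} \Big)^{3-\alpha}
    \big( P(\Omega) - P(\Omega^*) \big),
  \]
  and $L / 2\pi \leq P(\Omega)$.
\end{proof}

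\begin{proof}[Proof of Proposition~\ref{p:crit}]
  Assume \eqref{crit}, with $C_0$ from Lemma~\ref{l:key}. We claim that
  \begin{align} \label{claim}
    E(A) > b(|A|) \quad
    \text{if $A$ is connected, $|A| \leq m$ and $A$ is not a disk.}
  \end{align}
  If this failed, we would have $P(A) \leq E(A) \leq E(A^*) \leq b(m)$.
  By (a) and \eqref{key},
  \[
    0 < P(A) - P(A^*) \leq V(A^*) - V(A)
    \leq C_0 \Lambda \, b(m)^{3-\alpha} \big( P(A) - P(A^*) \big),
  \]
  which contradicts \eqref{crit}.

  Let $m \leq m_{c1}$, and let $\Omega$ be any set of mass $m$, with
  components $\Omega_j$. By Lemma~\ref{l:split}(ii), \eqref{claim} and
  Lemma~\ref{l:merge},
  \[
    E(\Omega) \geq \sum_j E(\Omega_j) \geq \sum_j b(|\Omega_j|)
    \geq b(m).
  \]
  Equality in the first step forces $\Omega$ to be connected, and
  equality in the second then forces it to be a disk. This proves (i).

  Let $m > m_{c1}$. A minimizer would be connected by
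  Lemma~\ref{l:split} and would have energy at most $b(m)$. By
  \eqref{claim} it would be a disk, which Theorem~\ref{t:inst}(i)
  excludes. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disk}]
  Since $b(m) \to 0$ as $m \to 0$, all sufficiently small $m$ satisfy
  both \eqref{crit} and $m \leq m_{c1}$.
\end{proof}

\section{Linear scaling of the minimal energy}
\label{s:scale}

The lower bounds rest on the interpolation inequality of \cite{KM1}. For
sets it can be read off from the overlap with translates, as in
\cite[Lemma 2.1]{LW}.

\begin{proof}[Proof of Theorem~\ref{t:lin}]
  Let $N := \lceil m/\mu \rceil \leq 2m/\mu$. Lemma~\ref{l:split}(i)
  gives $I(m) \leq N b(m/N) \leq N b(\mu)$, and the upper bound in
  \eqref{lin} follows.

  Let $|\Omega| = m$. By (b), we have
  $|\Omega \cap (\Omega + z)| \geq m/2$ for $|z| \leq m / P(\Omega)$.
  Hence
  \[
    V(\Omega) = \int_{\R^2}
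    \frac{|\Omega \cap (\Omega + z)|}{|z|^\alpha} \, dz
    \geq \frac{\pi m}{2-\alpha}
    \Big( \frac{m}{P(\Omega)} \Big)^{2-\alpha},
  \]
  and so $P(\Omega)^{2-\alpha} \, V(\Omega) \geq m^{3-\alpha}$. At least
  one of $P(\Omega)$ and $V(\Omega)$ is therefore at least $m$, which
  completes \eqref{lin}. If both are at most $Km$, the same inequality
  gives \eqref{equi}.
\end{proof}

\section{Non-existence for large masses}
\label{s:large}

We use the slicing argument of \cite{FKN,FN}. For $\alpha > 1$ it is
combined in \cite{FN} with a density estimate for minimizers. In the
plane the bound $\diam \Omega \leq P(\Omega)/2$, already used in
\cite{KM1}, is enough.

\begin{proof}[Proof of Theorem~\ref{t:non}]
  Let $\Omega$ be a minimizer of mass $m \geq 1$. It is connected, so
  \eqref{lin} with $\mu = 1$ gives
  \begin{align} \label{diam}
    \diam \Omega \leq \tfrac12 I(m) \leq b(1) \, m.
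  \end{align}
  Cut $\Omega$ along a line as in (c). By Lemma~\ref{l:split}(i) we
  have $E(\Omega) \leq E(\Omega^+) + E(\Omega^-)$, that is,
  \[
    \int_{\Omega^+} \int_{\Omega^-} \frac{dy \, dx}{|x-y|^\alpha}
    \leq \HH^1(\Omega \cap \{ x \cdot \nu = t \}).
  \]
  Integrate over $t$. The right-hand side gives $m$. On the left, a pair
  $(x,y)$ contributes for $t$ in an interval of length
  $(\nu \cdot (x-y))_+$, whose mean over unit vectors $\nu$ is
  $|x-y|/\pi$. Thus
  \begin{align} \label{slice}
    \int_\Omega \int_\Omega |x-y|^{1-\alpha} \, dx \, dy \leq \pi m.
  \end{align}
  If $\alpha \leq 1$, the integrand is at least $1$ when $|x-y| \geq 1$.
  Then \eqref{slice} gives $m(m - \pi) \leq \pi m$, so $m \leq 2\pi$. If
  $\alpha > 1$, the integrand is at least $(b(1) m)^{1-\alpha}$ by
  \eqref{diam}. Then $m^{2-\alpha} \leq \pi \, b(1)^{\alpha-1}$, which
  bounds $m$ because $\alpha < 2$.
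\end{proof}

\section{The exact threshold in the case of small $\alpha$}
\label{s:alpha}

\begin{proof}[Proof of Theorem~\ref{t:alpha}]
  For $\alpha \leq 1$ we have $\Lambda \leq \alpha$ and
  $V(B_1) \leq \pi \int_{B_2} |z|^{-\alpha} \, dz \leq 8\pi^2$. By
  \eqref{b}, there is thus a universal $\alpha_0 \in (0,1]$ such that
  \eqref{crit} holds whenever $\alpha \leq \alpha_0$ and
  $m \leq 3\pi$. Proposition~\ref{p:crit} proves the theorem for these
  masses.

  For $m \geq 3\pi$ there is no minimizer, by Theorem~\ref{t:non}.
  Comparing the two statements at $m = 3\pi$ shows that
  $m_{c1} < 3\pi$. So all remaining masses fall under (ii), and (ii)
  holds for them.
\end{proof}

\end{document}
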